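# Mutual exclusion scheduling on three machines for interval and permutation graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph and let $k$ be a positive integer. The *Mutual Exclusion Scheduling* problem asks for a proper coloring of $G$ with as few colors as possible in which no color is used more than $k$ times. It models the scheduling of conflicting unit jobs on $k$ machines, and for $k\le 2$ it reduces to matching. Bodlaender and Jansen (1995) proved it NP-complete on interval graphs for $k\ge4$, and Jansen (1998) proved it NP-complete on permutation graphs for $k\ge 6$.

We settle all the remaining cases: the problem is NP-complete for every fixed $k\ge3$, both on interval graphs and on permutation graphs. In particular, it is NP-complete to decide whether a permutation splits into increasing subsequences of length three. Both proofs go through one selection problem with exact demands. On the positive side, we give a polynomial-time algorithm for interval graphs that exceeds the optimum by at most $2k^2$ colors.

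## 1 Introduction

Vertex coloring is the basic model of scheduling with conflicts. The vertices are jobs, an edge joins two jobs that cannot run together, and the colors are time slots. If only $k$ machines are available, every color class must have at most $k$ vertices. This variant is known as *bounded coloring* [8] and as *mutual exclusion scheduling* [1]. We consider its decision version for a fixed $k$.

> **Mutual Exclusion Scheduling ($k$-MES)**
> **Input:** A graph $G$ and an integer $q$.
> **Question:** Does $G$ have a proper coloring with at most $q$ colors in which every color is used at most $k$ times?

We study the problem on two classes. An *interval graph* is the intersection graph of a family of intervals on a line. A *permutation graph* is given by two linear orders of its vertices, and two vertices are adjacent when the orders disagree on them. The interval case arises in workforce planning [5]: tasks with fixed start and end times are to be distributed among $q$ employees, each of whom takes at most $k$ non-overlapping tasks.

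The case $k=1$ is trivial, and $k=2$ is a matching problem in the complement of $G$. For every fixed $k$, the problem is polynomial on forests [1], on split graphs and cographs [2, 12], and on proper interval graphs [5]. Bodlaender and Jansen [2] proved it NP-complete on interval graphs for every $k\ge4$, which left $k=3$ open; see Gardi [5]. Möhring [14] asked about comparability graphs, and Lonc [12] about their subclass of permutation graphs. Jansen [9] answered both questions for $k\ge6$ by proving NP-completeness on permutation graphs, which left $k\in\{3,4,5\}$ open. Hardness for $k=3$ is known for cocomparability graphs [12] and for bounded tolerance graphs [5], two larger classes that contain both of ours. To our knowledge, the thresholds $4$ and $6$ have not been improved since.

We close both gaps. Unless P = NP, the problem $k$-MES is polynomial on either class if and only if $k\le2$.

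| Class | Polynomial | Previously NP-complete | Now NP-complete |
|---|---|---|---|
| interval graphs | $k\le2$ | $k\ge4$ [2] | $k\ge3$ (Theorem 3) |
| permutation graphs | $k\le2$ | $k\ge6$ [9] | $k\ge3$ (Theorem 6) |

Our gadgets resemble a construction of Das, Opler and Valla [3]. In their hardness proof for coloring paths with demands, a binary choice is stored in the phase of an alternating path. Exact global demands then add up the contributions of all the paths, however far apart these lie. The gadget in Section 3 is a similar path closed into a cycle, and Section 4 uses alternating paths that carry integers.

One difference is that $3$-MES has no lists, no precolored vertices and no individual demands. We show that demands can be enforced by the graph alone, and that color classes of size three suffice for this. Along the way we turn inequalities into equalities by summing them. This device is standard in reductions from numerical matching problems, such as the one in [2]. Our NP-hardness proofs rely only on the NP-completeness of Exact Cover by 3-Sets.

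We complement the hardness with an algorithm for interval graphs whose additive error is at most $2k^2$. We leave open whether a constant additive error is also possible on permutation graphs.

Section 2 introduces the selection problem and relates it to $3$-MES. Sections 3 and 4 treat interval graphs and permutation graphs, respectively. Section 5 contains the approximation algorithm.

## 2 Selecting pairs with demands

We write $[n]=\{1,\dots,n\}$. A *pair* is an ordered pair of integers $e=(a_e,b_e)$ with $a_e\le b_e$. Its *ends* are $a_e$ and $b_e$, and its *sum* is $\sigma_e=a_e+b_e$. It is a *loop* if $a_e=b_e$. Whenever we count ends, a loop contributes twice.

We work with two finite multisets of pairs $E_1,E_2$, called *pages*. Different copies of a pair are regarded as different pairs. A *level* is an integer that is an end of some pair on either page. A *group* is the nonempty collection of all pairs on one page that have a given sum.

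> **Pair Selection with Demands (PSD)**
> **Input:** Pages $E_1,E_2$ with all copies listed, an integer demand $\eta(\lambda)$ for every level $\lambda$, and an integer demand $\eta_\alpha(\sigma)$ for every group, where $\alpha$ is its page and $\sigma$ its sum.
> **Question:** Can we select some of the pairs so that every level $\lambda$ occurs exactly $\eta(\lambda)$ times among their ends, and every group contains exactly $\eta_\alpha(\sigma)$ selected pairs?

Let $\deg(\lambda)$ be the number of occurrences of $\lambda$ among the ends of all pairs. An instance is *consistent* if $0\le\eta(\lambda)\le\deg(\lambda)$ for every level, the demand of every group lies between zero and its size, and

$$\sum_\lambda\eta(\lambda)=2\sum_{\alpha,\sigma}\eta_\alpha(\sigma),\qquad \sum_\lambda\lambda\,\eta(\lambda)=\sum_{\alpha,\sigma}\sigma\,\eta_\alpha(\sigma).\tag{1}$$

Every yes-instance is consistent: count the ends of the selected pairs, and add them up, in two ways.

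With a consistent instance we associate the following vertices.

- Every pair $e$ gives two *tokens* $e^-$ and $e^+$. They belong to the page of $e$ and have levels $\operatorname{lev}(e^-)=a_e$ and $\operatorname{lev}(e^+)=b_e$.
- The group with page $\alpha$ and sum $\sigma$ gives $\eta_\alpha(\sigma)$ *caps*. They belong to page $\alpha$ and have *label* $\sigma$.
- Every level $\lambda$ gives $\deg(\lambda)-\eta(\lambda)$ *links* with *label* $\lambda$. We number all links $1,\dots,K$ by nondecreasing label. Link $j$ consists of two vertices $u_j$ and $u'_j$.

Let $C$ be the number of caps. By (1), there are $K+2C$ tokens, and hence $3(K+C)$ vertices in total. Moreover,

$$\text{the sum of the levels of all tokens equals the sum of the labels of all caps and links.}\tag{2}$$

A graph on these vertices is *faithful* if it has the following properties.

- **(F1)** The set $\{e^-,e^+,c\}$ is independent whenever $c$ is a cap of the group of $e$. The set $\{p,u_j,u'_j\}$ is independent whenever $p$ is a token whose level equals the label of link $j$.
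- **(F2)** If an independent triple contains a cap with page $\alpha$ and label $\sigma$, then its other two members are tokens of page $\alpha$ whose levels sum to at most $\sigma$. If equality holds, one of them is $f^+$ for a pair $f$ with $\sigma_f=\sigma$.
- **(F3)** No three link vertices are independent. The links form the only partition of the link vertices into independent sets of size two.
- **(F4)** If $p$ is a token and $\{p,u_j,u'_j\}$ is independent, then $\operatorname{lev}(p)$ is at most the label of link $j$.

**Lemma 1.** *Let $G$ be a faithful graph for a consistent instance of PSD. The instance has a solution if and only if $V(G)$ can be partitioned into independent triples.*

*Proof.* **Correctness ("only if").** Put the two tokens of each selected pair together with a cap of its group. This uses every cap exactly once and leaves $\deg(\lambda)-\eta(\lambda)$ tokens of each level $\lambda$. Put each of them together with its own link of label $\lambda$. All these triples are independent by (F1).

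**Correctness ("if").** Consider a partition into $K+C$ independent triples. By (F2), exactly $C$ of them contain a cap, and these contain no link vertex. The other $K$ triples therefore cover all $2K$ link vertices. By (F3), each of them consists of one link and one token.

By (F2) and (F4), the levels of the tokens in any triple sum to at most the label of its cap or link. By (2), equality holds in every triple.

For each triple with a cap, select one pair $f$ as provided by (F2). It lies in the group of that cap. Different triples give different pairs, because $f^+$ lies in only one triple. Hence the group demands are met.

The other token in the triple of $f^+$ has level $\sigma_f-b_f=a_f$. Thus the ends of the selected pairs are, with multiplicity, the levels of the tokens in the triples with caps. The links take exactly $\deg(\lambda)-\eta(\lambda)$ tokens of level $\lambda$, so exactly $\eta(\lambda)$ of them lie in triples with caps. Hence the level demands are met as well. ∎

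**Corollary 2.** *Let $\mathcal G$ be the class of interval graphs or the class of permutation graphs. Suppose that PSD is NP-hard on some family of instances, and that a faithful graph in $\mathcal G$ can be computed in polynomial time for every consistent instance of the family. Then $k$-MES is NP-complete on $\mathcal G$ for every $k\ge3$, even when $|V(G)|=kq$.*

*Proof.* Membership in NP is clear. For $k=3$, map an inconsistent instance to a triangle with $q=1$. Map a consistent instance to its faithful graph with $q=K+C$, and apply Lemma 1.

For $k>3$, add $k-3$ cliques of size $q$ as new components. The graph stays in $\mathcal G$. Every proper $q$-coloring uses each color exactly once on each new clique, which leaves room for three original vertices per color. ∎

Both reductions to PSD start from the following NP-complete problem [6]. We may assume that $3$ divides $m$ and that every element lies in some set.

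> **Exact Cover by 3-Sets (X3C)**
> **Input:** Three-element sets $S_1,\dots,S_n\subseteq[m]$.
> **Question:** Can we choose some of the sets so that every element of $[m]$ lies in exactly one of them?

## 3 Interval graphs

In this section, we resolve the case left open in [2].

**Theorem 3.** *For every $k\ge3$, $k$-MES is NP-complete on interval graphs, even when $|V(G)|=kq$.*

An instance of PSD is *monotone* if it has no loops and any two pairs $e,f$ on the same page with $\sigma_e<\sigma_f$ satisfy $b_e\le b_f$. The theorem follows from Corollary 2 and the next two lemmas.

**Lemma 4.** *Every consistent monotone instance has a faithful interval graph, computable in polynomial time.*

*Proof.* Let $N_\alpha$ be the number of tokens on page $\alpha$, and let $W=N_1+K+1+N_2$. Sort the tokens of each page by nondecreasing level, and break ties by nondecreasing sum of their pairs. Let $\operatorname{pos}(p)\in[N_\alpha]$ be the position of a token $p$ in this order. Let $\rho_\alpha(\lambda)$ be the number of tokens on page $\alpha$ of level at most $\lambda$. For a token $p$ of page $\alpha$ we then have

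$$\operatorname{pos}(p)\le\rho_\alpha(\lambda)\iff\operatorname{lev}(p)\le\lambda.\tag{3}$$

For a group with page $\alpha$ and sum $\sigma$, let $\tau_\alpha(\sigma)$ be the largest value of $\operatorname{pos}(e^+)$ over its pairs $e$. By monotonicity and the tie-breaking rule, $\sigma_e<\sigma_f$ implies $\operatorname{pos}(e^+)<\operatorname{pos}(f^+)$ for $e,f\in E_\alpha$. Hence, for $f\in E_\alpha$,

$$\operatorname{pos}(f^+)\le\tau_\alpha(\sigma)\iff\sigma_f\le\sigma.\tag{4}$$

We assign open intervals to the tokens and caps of page $\alpha$ by

$$e^-\mapsto\big(0,\operatorname{pos}(e^-)\big),\qquad e^+\mapsto\big(\rho_\alpha(a_e),\operatorname{pos}(e^+)\big),\qquad \text{cap of label }\sigma\mapsto\big(\tau_\alpha(\sigma),W\big),$$

and then reflect all intervals of page 2 by the map $t\mapsto W-t$. The interval of $e^+$ is nonempty by (3), because $a_e<b_e$. A link $j$ with label $\lambda$ is represented by

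$$u_j\mapsto\big(\rho_1(\lambda),\,N_1+j\big),\qquad u'_j\mapsto\big(N_1+j,\,W-\rho_2(\lambda)\big).$$

We verify that the intersection graph is faithful.

A token $p$ of page 1 always misses $u'_j$. By (3), it misses $u_j$ exactly when $\operatorname{lev}(p)\le\lambda$. The same holds for page 2 with $u_j$ and $u'_j$ exchanged. This proves (F4) and the second part of (F1). The first part of (F1) follows directly from (3) and (4).

All intervals $u_j$ contain $(N_1,N_1+1)$, and all intervals $u'_j$ contain $(N_1+K,N_1+K+1)$. So no three link vertices are independent. Furthermore, $u_i$ misses $u'_j$ if and only if $i\le j$. A partition of the link vertices into independent sets of size two is thus a permutation $\varphi$ of $[K]$ with $\varphi(i)\ge i$ for all $i$. Only the identity has this property, which proves (F3).

For (F2), consider a cap of page 1 with label $\sigma$; page 2 is symmetric. The cap misses only the intervals that end at or before $\tau_1(\sigma)\le N_1$, and all of them are tokens of page 1. Take two such tokens that are disjoint, and let $p$ be the left one. The right one does not start at $0$, so it equals $f^+$ for some pair $f$. We get $\operatorname{lev}(p)\le a_f$ from (3) and $\sigma_f\le\sigma$ from (4). Therefore $\operatorname{lev}(p)+\operatorname{lev}(f^+)\le\sigma_f\le\sigma$, and equality forces $\sigma_f=\sigma$. ∎

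**Lemma 5.** *PSD is NP-hard on monotone instances.*

*Proof.* Take an instance of X3C and write $S_i=\{x_{i,1},x_{i,2},x_{i,3}\}$. For $i\in[n]$ and $j\in\{0,1,2,3\}$, let $T_{i,j}=m(4i+j)$. The gadget of $S_i$ consists of four *on-pairs* and four *off-pairs*.

| Page | On-pair | Off-pair | Common sum |
|---|---|---|---|
| 1, for each $j\in[3]$ | $(x_{i,j},\,T_{i,j})$ | $(x_{i,j}+m,\,T_{i,j-1})$ | $T_{i,j}+x_{i,j}$ |
| 2 | $(3m,\,T_{i,0})$ | $(0,\,T_{i,3})$ | $T_{i,3}$ |

The numbers $T_{i,j}$ are distinct multiples of $m$, all at least $4m$, and $1\le x_{i,j}\le m$. It follows that there are no loops. It also follows that the sums increase strictly with $(i,j)$ in lexicographic order on page 1, and with $i$ on page 2. So every group consists of one on-pair and one off-pair.

The instance is monotone. Suppose that $\sigma_e<\sigma_f$ on page 1, where $e$ has indices $(i,j)$ and $f$ has indices $(i',j')$. Then $b_e\le T_{i,j}\le T_{i',j'}-m\le b_f$. On page 2, with indices $i<i'$, we have $b_e\le T_{i,3}<T_{i',0}\le b_f$.

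Every group and every level $T_{i,j}$ has demand $1$. For $x\in[m]$, let $d_x$ be the number of sets containing $x$. The remaining demands are

$$\eta(x)=1,\qquad\eta(x+m)=d_x-1,\qquad\eta(3m)=m/3,\qquad\eta(0)=n-m/3.$$

Note that each level $T_{i,j}$ is an end of exactly one on-pair and one off-pair.

**Correctness ("only if").** An exact cover consists of $m/3$ sets. Select the on-pairs of these sets and the off-pairs of all other sets. This meets every demand.

**Correctness ("if").** The eight pairs of a gadget form a cycle in which consecutive pairs alternately share a group and a level $T_{i,j}$. On-pairs and off-pairs alternate along this cycle. A solution contains exactly one of any two consecutive pairs. So from each gadget it selects precisely the on-pairs or precisely the off-pairs. Since $\eta(x)=1$ for all $x\in[m]$, the sets whose on-pairs are selected form an exact cover. ∎

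For $k=3$, the resulting graph has $16n$ tokens, $4n$ caps and $8n$ links, that is, $36n$ vertices. Under the Exponential Time Hypothesis, X3C with $n$ sets has no $2^{o(n)}$-time algorithm, even in its special case of 3-dimensional matching [10]. Under this hypothesis, $3$-MES on $N$-vertex interval graphs thus has no $2^{o(N)}$-time algorithm. This matches the $2^{O(N)}$ time of dynamic programming over vertex subsets.

## 4 Permutation graphs

We now turn to the cases left open in [9].

**Theorem 6.** *For every $k\ge3$, $k$-MES is NP-complete on permutation graphs, even when $|V(G)|=kq$.*

Here we need a different restriction of PSD. An instance is *unobstructed* if, for any two pairs $e,f$ on the same page with $\sigma_e<\sigma_f$, neither end of $e$ lies strictly between $a_f$ and $b_f$. Loops are allowed. The theorem follows from Corollary 2 together with Lemmas 7 and 9.

### 4.1 Representation

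**Lemma 7.** *Every consistent unobstructed instance has a faithful permutation graph, computable in polynomial time.*

*Proof.* We define two orders on the tokens of page $\alpha$.

- To obtain $Y_\alpha$, list the pairs by nondecreasing sum, breaking ties by nondecreasing $a_e$. Then replace every pair $e$ with $e^-e^+$.
- To obtain $X_\alpha$, list the tokens by nondecreasing level. Tokens of equal level from different pairs appear in the order opposite to $Y_\alpha$. The two tokens of a loop appear consecutively as $e^-e^+$.

In both orders, $e^-$ precedes $e^+$.

**Claim 8.** *Suppose that $p$ precedes $p'$ in both $X_\alpha$ and $Y_\alpha$, and let $f$ be the pair of $p'$. Then $\operatorname{lev}(p)+\operatorname{lev}(p')\le\sigma_f$, and equality is possible only if $p'=f^+$.*

*Proof.* Let $e$ be the pair of $p$. The claim is clear if $e=f$. Otherwise $e$ is listed before $f$, and the tie-breaking rule of $X_\alpha$ gives $\operatorname{lev}(p)<\operatorname{lev}(p')$. If $p'=f^-$, the two levels sum to less than $2a_f\le\sigma_f$.

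Suppose that $p'=f^+$. Then $\operatorname{lev}(p)<b_f$, and we must show that $\operatorname{lev}(p)\le a_f$. If $\sigma_e<\sigma_f$, this holds because the instance is unobstructed. If $\sigma_e=\sigma_f$, then $a_e\le a_f$ and $b_e\ge b_f$, so $\operatorname{lev}(p)=a_e\le a_f$. ◁

Next, we insert the other vertices. The sequence $\widehat X_\alpha$ arises from $X_\alpha$ by inserting all links in the order $1,\dots,K$. A link of label $\lambda$ goes after the tokens of level at most $\lambda$ and before all other tokens. Its two vertices are consecutive, written as $u_ju'_j$ in $\widehat X_1$ and as $u'_ju_j$ in $\widehat X_2$.

The sequence $\widehat Y_\alpha$ arises from $Y_\alpha$ by inserting the caps of page $\alpha$. A cap of label $\sigma$ goes after the tokens of the pairs with sum at most $\sigma$ and before all other tokens. Let $Z_\alpha$ be the subsequence of $\widehat Y_\alpha$ formed by the caps.

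Writing $\operatorname{rev}$ for reversal and a dot for concatenation, we set

$$\pi=\widehat X_1\cdot\operatorname{rev}(\widehat Y_2)\cdot\operatorname{rev}(Z_1),\qquad \pi'=Z_2\cdot\widehat Y_1\cdot\operatorname{rev}(\widehat X_2).$$

Each of these sequences contains every vertex once. Let $G$ be the permutation graph they define. Comparing $\pi$ with $\pi'$ gives the following.

1. Two tokens of page $\alpha$ are nonadjacent if and only if $X_\alpha$ and $Y_\alpha$ order them in the same way.
2. Two link vertices are nonadjacent if and only if they form a link.
3. A token $p$ and a vertex of a link with label $\lambda$ are nonadjacent if and only if $\operatorname{lev}(p)\le\lambda$.
4. A cap with label $\sigma$ and a token of a pair $e$ on the same page are nonadjacent if and only if $\sigma_e\le\sigma$.
5. A cap is adjacent to all other caps of its page, to all link vertices, and to all tokens of the other page.

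Items 1–4 give (F1), (F3) and (F4).

To prove (F2), take an independent triple containing a cap with page $\alpha$ and label $\sigma$. By item 5, two caps in an independent set lie on different pages, and every third vertex is adjacent to one of them. So the other two members of the triple are not caps. By item 5 again, they are tokens of page $\alpha$. By item 1, we can name them $p,p'$ so that Claim 8 applies. Together with item 4, it gives $\operatorname{lev}(p)+\operatorname{lev}(p')\le\sigma_f\le\sigma$. Equality forces $p'=f^+$ and $\sigma_f=\sigma$. ∎

### 4.2 Hardness

The instances of Lemma 5 are far from unobstructed, so we need a new reduction. We encode the chosen sets by an integer vector and pass it through a sequence of windows. Each element of $[m]$ owns two windows. The first tests an alternating sum of the vector, and the second restores the vector.

**Lemma 9.** *PSD is NP-hard on unobstructed instances.*

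*Proof.* We first construct a *template*, which consists of two pages in which every pair $e$ has integer bounds $\mathrm{lo}_e\le\mathrm{hi}_e$. A weighting assigns to every pair an integer within its bounds. It is *balanced* if the total weight is zero in every group and at every level. As usual, a loop counts twice at its level.

Take an instance of X3C and let $D=8(n+1)$. For $t\in\{0,\dots,2m+1\}$, let $o_t=(t+1)(D+1)$. *Window* $t$ consists of the integers $o_t+p$ for the *positions* $p\in\{0,\dots,D\}$. The windows are pairwise disjoint. We use two kinds of gadgets.

- A *wire* leaving window $t$ at position $p$ consists of the pair $(-o_t-p,\ o_t+p)$ on page 1 and the pair $(-o_t-p,\ o_{t+1}+p)$ on page 2.
- A *ladder* in window $t$ is specified by a page and a *support*, which is a set of even positions $p_0<\dots<p_r$. For each $j\in[r]$, it contains the *step* $(o_t+p_{j-1},\ o_t+p_j)$ and a loop at the midpoint of this step.

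Let $B=\{0,8,16,\dots,D\}$ and $P=\{0,4,8,\dots,D\}$. For $x\in[m]$, let

$$I_x=\{0\}\cup\{i\in[n]: x\in S_i\},\qquad P_x=P\cup\{8i+2,\ 8i+6: i\in[n]\setminus I_x\}.$$

Let $Q_x$ be the set of midpoints of consecutive members of $P_x$. It is disjoint from $P_x$, and hence from $P$. The template has one ladder in each window, as follows.

| Window | Support of the ladder | Page of the ladder | Positions of the leaving wires |
|---|---|---|---|
| $0$ | $B$ | 2 | $P$ |
| $2x-1$, for $x\in[m]$ | $P_x$ | 2 | $Q_x$ |
| $2x$, for $x\in[m]$ | $P_x$ | 1 | $P$ |
| $2m+1$ | $B$ | 1 | none |

For $0\le i\le n$, denote by $z_i$ the weight of the step $(o_0+8i,\ o_0+8i+8)$. We impose the bounds $z_0=-1$ and $0\le z_i\le1$ for $i\in[n]$. Every other pair has bounds $-D$ and $D$.

The wire pairs have sum $0$ on page 1 and sum $D+1$ on page 2. The steps have pairwise different sums, all larger than $D+1$, and every loop has the same sum as its step. So the wire pairs of each page form one group, and every other group consists of a step and its loop.

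**Claim 10.** *The template is unobstructed.*

*Proof.* Let $e,f$ lie on the same page with $\sigma_e<\sigma_f$. Then $f$ belongs to a ladder, say in window $t$. We may assume that $f$ is a step, since nothing lies strictly inside a loop. The only ladder pair with an end strictly inside $f$ is the loop of $f$, whose sum is $\sigma_f$. It remains to consider a wire pair $e$.

On page 2, the wire ends in window $t$ come from the wires leaving window $t-1$. There are none for $t=0$. For $t=2x-1$, their positions form the set $P\subseteq P_x$.

On page 1, they come from the wires leaving window $t$. There are none for $t=2m+1$. For $t=2x$, their positions form the set $P\subseteq P_x$.

In all cases, these positions belong to the support of the ladder, so they do not lie strictly inside a step. ◁

We now describe the balanced weightings. Every negative level belongs to a single wire, so the two pairs of a wire must have opposite weights. Let $v_t(p)$ be the weight of the page-2 pair of the wire leaving window $t$ at position $p$, and let $v_t(p)=0$ if there is no such wire. We regard $v_t$ as a vector indexed by positions. In particular, $v_{-1}=v_{2m+1}=0$.

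A step and its loop must have opposite weights too. Let $\delta_p$ be the unit vector at position $p$. If the steps of the ladder in window $t$ have weights $y_1,\dots,y_r$, then its contribution to the levels of the window is

$$\ell_t=\sum_{j=1}^r y_j\big(\delta_{p_{j-1}}-2\delta_{(p_{j-1}+p_j)/2}+\delta_{p_j}\big).\tag{5}$$

Balance at the positive levels says exactly that

$$v_t=v_{t-1}+\ell_t\qquad\text{for }0\le t\le 2m+1.\tag{6}$$

The entries of each $\ell_t$ sum to zero. Under (6) the same holds for each $v_t$, so the two groups of wire pairs are then balanced automatically. Finally, we write

$$s=\ell_0=\sum_{i=0}^n z_i\,(\delta_{8i}-2\delta_{8i+4}+\delta_{8i+8}).$$

**Claim 11.** *If $P_x=\{p_0<\dots<p_r\}$, then $\sum_{j=0}^r(-1)^js(p_j)=4\sum_{i\in I_x}z_i$.*

*Proof.* The range $[8i,8i+8)$ contains two members of $P_x$ if $i\in I_x$, and four otherwise. So every multiple of $8$ has an even index, and $8i+4$ has an odd index exactly when $i\in I_x$. The coefficient of $z_i$ is therefore $1+2+1=4$ for $i\in I_x$, and $1-2+1=0$ otherwise. ◁

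Since $z_0=-1$, this alternating sum vanishes if and only if $x$ lies in exactly one set $S_i$ with $z_i=1$. We show that an exact cover exists if and only if the template has a balanced weighting.

**Correctness ("only if").** Let $z_1,\dots,z_n$ be the indicators of an exact cover. Fix $x\in[m]$ and write $P_x=\{p_0<\dots<p_r\}$. Define $y_0=0$ and $y_{j+1}=-s(p_j)-y_j$ for $0\le j\le r$. Up to sign, the numbers $y_j$ are the partial sums of the alternating sum in Claim 11. Hence $y_{r+1}=0$, and

$$|y_j|\le\sum_p|s(p)|\le4(n+1)=D/2.$$

Give the steps in window $2x-1$ the weights $y_1,\dots,y_r$, and those in window $2x$ the weights $-y_1,\dots,-y_r$. Give the steps in the last window the weights $-z_0,\dots,-z_n$. Each loop gets the weight opposite to that of its step.

Now let $v_t=\ell_0+\dots+\ell_t$. For even $t$ we get $v_t=s$, which is supported on $P$. The vector $v_{2x-1}$ has the entry $s(p_j)+y_j+y_{j+1}=0$ at each $p_j$. It is therefore supported on $Q_x$, where its entries are $-2y_j$. Finally, $v_{2m+1}=0$. Thus every $v_t$ is supported on the positions of existing wires and has entries in $[-D,D]$. Weighting the wires accordingly gives a balanced weighting.

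**Correctness ("if").** Take a balanced weighting and fix $x\in[m]$. By (6), we have $\ell_{2x-1}+\ell_{2x}=v_{2x}-v_{2x-2}$. The right-hand side is supported on $P$, so it vanishes on $Q_x$. By (5), corresponding steps in windows $2x-1$ and $2x$ then have opposite weights. Hence $\ell_{2x-1}+\ell_{2x}=0$ and $v_{2x}=v_{2x-2}$. As this holds for every $x$, we get $v_{2x-2}=v_0=s$.

Let $y_1,\dots,y_r$ be the weights of the steps in window $2x-1$, and put $y_0=y_{r+1}=0$. The vector $v_{2x-1}=s+\ell_{2x-1}$ vanishes on $P_x$, so $s(p_j)=-y_j-y_{j+1}$ for $0\le j\le r$. The alternating sum in Claim 11 therefore telescopes to zero. Thus the sets $S_i$ with $z_i=1$ form an exact cover.

**From the template to PSD.** Replace each pair $e$ with $\mathrm{hi}_e-\mathrm{lo}_e$ copies. Only the step of $z_0$ gets no copy. Its group and both of its levels contain other pairs, so the groups and levels stay the same. Set the demand of each group and each level to $-\sum\mathrm{lo}_e$, where the sum runs over its pairs in the template, and a loop counts twice at its level.

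Selecting $w$ copies of $e$ corresponds to the weight $\mathrm{lo}_e+w$. The demands are met exactly when this weighting is balanced. The instance has $O(mn^2)$ pairs, and it is unobstructed by Claim 10. ∎

Permutation graphs are comparability graphs and are closed under complementation. Their independent sets correspond to increasing subsequences. So Theorem 6 has the following consequences, the first of which completes the answer to Möhring's question.

**Corollary 12.** *For every $k\ge3$, the following problems are NP-complete:*

1. *$k$-MES on comparability graphs;*
2. *partitioning a permutation into increasing subsequences of length $k$;*
3. *partitioning the vertices of a permutation graph into cliques of size $k$.*

## 5 Few additional colors

We finish by showing that on interval graphs the hardness disappears once a few extra colors are allowed. The algorithm combines the binary rounding of Lovász, Spencer and Vesztergombi [13] with the known fact that two linear orders have prefix discrepancy at most one (compare [11]). Eisenbrand, Pálvölgyi and Rothvoß [4] used the discrepancy of permutations in a similar way for bin packing.

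**Theorem 13.** *Given an interval graph and an integer $k\ge1$, we can compute in polynomial time a proper coloring with classes of size at most $k$ that uses at most $\mathrm{OPT}+2k^2$ colors, where $\mathrm{OPT}$ is the minimum possible number.*

*Proof.* Let $V$ be a set of $N$ intervals with distinct endpoints that represents the graph; it can be found in polynomial time [7]. We may assume that $k\le N$. For a nonnegative matrix $(x_{I,j})_{I\in V,\,j\in[k]}$ with all row sums equal to $1$, define

$$L_j(t)=\sum_{I\text{ starts at or before }t}x_{I,j},\qquad R_j(t)=\sum_{I\text{ ends at or before }t}x_{I,j}.$$

We solve the linear program that minimizes $\sum_Ix_{I,1}$ subject to $L_{j+1}(t)\le R_j(t)$ for every $j<k$ and every endpoint $t$. An optimal coloring gives a feasible solution of value $\mathrm{OPT}$: set $x_{I,j}=1$ when $I$ is the $j$-th interval of its color from the left.

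Next, we round the optimal solution. Let $h=\lceil\log_2N\rceil$. First round every partial row sum $x_{I,1}+\dots+x_{I,j}$ down to a multiple of $2^{-h}$. This preserves nonnegativity and the row sums, and changes each $L_j(t)$ and $R_j(t)$ by at most $1$.

Then perform the following round for $g=h,h-1,\dots,1$. At its start, all entries are multiples of $2^{-g}$. Each row contains an even number of odd multiples of $2^{-g}$, and we pair them up arbitrarily. For $j<j'$, consider the intervals in whose rows the entries $j$ and $j'$ are paired. Sort them by left endpoints and match the first with the second, the third with the fourth, and so on. Build a second matching in the same way from the right endpoints.

The union of two matchings is bipartite, so there are signs $\varepsilon_I=\pm1$ that differ on all matched intervals. In both orders, the prefix sums of these signs lie in $\{-1,0,1\}$. Add $\varepsilon_I2^{-g}$ to $x_{I,j}$ and subtract it from $x_{I,j'}$. After this is done for all $j<j'$, every entry is a nonnegative multiple of $2^{-g+1}$ and the row sums are unchanged. Each $L_j(t)$ and $R_j(t)$ changes by at most $(k-1)2^{-g}$ in the round.

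At the end, the matrix is integral, and each $L_j(t)$ and $R_j(t)$ has changed by at most $k$ in total. Let $V_j=\{I:x_{I,j}=1\}$. Then $|V_1|\le\mathrm{OPT}+k$ and $L_{j+1}(t)\le R_j(t)+2k$.

For each $j<k$, process the intervals of $V_{j+1}$ in the order of their left endpoints. Give each one a *predecessor*, namely an interval of $V_j$ that has already ended and is not yet a predecessor. If none exists, record a failure. Suppose that the last failure occurs at a left endpoint $t$. Exactly $R_j(t)$ predecessors have been assigned by then, so the number of failures is $L_{j+1}(t)-R_j(t)\le2k$.

The predecessors split $V$ into sequences of at most $k$ pairwise disjoint intervals, which we use as color classes. Each sequence begins in $V_1$ or at a failure. Their number is therefore at most $\mathrm{OPT}+k+2k(k-1)\le\mathrm{OPT}+2k^2$. ∎
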